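\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\zone}{\{0,1\}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\degc}{\deg^{\cert}}
\newcommand{\ndeg}{\mathrm{ndeg}}
\newcommand{\rdeg}{\mathrm{rdeg}}
\newcommand{\dqc}{\mathsf{D}}
\newcommand{\qqc}{\mathsf{Q}}
\newcommand{\qoc}{\mathsf{Q}_{\mathsf{0}}}
\newcommand{\qec}{\mathsf{Q}_{\mathsf{E}}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\Exact}{\mathsf{Exact}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}[1]{\lVert #1\rVert_{\mathbb{T}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
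\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem]{remark}
\declaretheorem[name=Definition,sibling=theorem]{defi}

\title{An optimal separation for degree certification complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degree certification complexity ($\degc$) is a lower bound on zero-error quantum query complexity ($\qoc$), introduced by Kayal, Laplante, Larroque, Pr\=usis and Vihrovs. They gave a total Boolean function on which it is tight and exceeds the two earlier lower bounds, rational degree ($\rdeg$) and bounded-error quantum query complexity ($\qqc$), by a power $3/2$.

We raise this power to $2$, which is optimal. We construct a total function for which $\rdeg$ and $\qqc$ are both $\widetilde O(m)$, while $\degc$ and $\qoc$ are both $\widetilde\Theta(m^2)$. Against rational degree alone we lose no logarithmic factor: there is a total function on $m^2$ bits with $\rdeg=m$ and $\degc=\Omega(m^2)$. Both lower bounds persist when the success probability is allowed to be $2^{-\Omega(m^2)}$. In the other direction, we show that every total function has decision tree complexity $O(\rdeg^3)$, removing a logarithmic factor from the known bound.
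\end{abstract}

\tableofcontents

\section{Introduction}

A zero-error quantum algorithm has two obligations: it must never give a wrong answer, and it must give an answer with constant probability. Relaxing either one yields a lower bound on the zero-error query complexity $\qoc(f)$. If errors are tolerated, we get the bounded-error complexity $\qqc(f)$. If any positive probability of answering is accepted, we get the rational degree $\rdeg(f)$~\cite{dW03,MdW15}. How much harder can it be to meet both obligations than to meet each separately?

Kayal, Laplante, Larroque, Pr\=usis and Vihrovs~\cite{KLL+26} introduced a polynomial method that takes both obligations into account, called degree certification complexity. They showed that it can beat the two relaxations at once by a polynomial amount. In this paper we determine the largest exponent by which it can do so for total functions.

\subsection{Certification by polynomials}

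To certify an input $z$ is to distinguish it from all the inputs on which the function takes the other value.

\begin{defi}[degree certification complexity~\cite{KLL+26}]\label{def:degcert}
Let $f:\zone^N\to\zone$ and $z\in\zone^N$. A real polynomial $p$ \emph{certifies $z$} if
\[
p(z)=1,\qquad p(x)=0\ \text{ whenever } f(x)\neq f(z),\qquad 0\leq p(x)\leq 1\ \text{ for all }x\in\zone^N.
\]
The least degree of such a polynomial is denoted $\deg(f^\cert_z)$, and $\degc(f):=\max_z\deg(f^\cert_z)$.
\end{defi}

Write $\qec^\cert(f)$ for the number of queries that an exact quantum algorithm needs for the same task, for the worst $z$, and $\dqc(f)$ for deterministic query complexity. It is shown in~\cite{KLL+26} that, up to constant factors,
\begin{equation}\label{eq:chain}
\rdeg(f)\leq\degc(f)\leq\qec^\cert(f)\leq\qoc(f)\leq\dqc(f).
\end{equation}
The separating example of~\cite{KLL+26} is $f_m=\AND_m\circ\neg\Exact_{1,m}$, where $\Exact_{1,m}$ accepts the $m$-bit strings of Hamming weight one. It satisfies
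\[
\rdeg(f_m)=m,\qquad \qqc(f_m)=O(m),\qquad \degc(f_m)=\widetilde\Omega(m^{3/2}),\qquad \qoc(f_m)=O(m^{3/2}).
\]

The exponent $3/2$ is a natural barrier, for the following reason.

\begin{remark}[small coefficients are not enough]\label{rem:barrier}
Suppose that $P(z)=1$, that $P$ vanishes wherever $f\neq f(z)$, and that $|P|\leq K$ on $\zone^N$, with $K\geq2$. By~\cite{BCdWZ99}, some polynomial $A$ of degree $O(\sqrt{N\log K})$ equals $1$ at $z$ and has absolute value at most $1/K$ on the rest of the cube. Then $(AP)^2$ certifies $z$, so
\[
\deg(f^\cert_z)\leq 2\deg(P)+O\bigl(\sqrt{N\log K}\bigr).
\]
For a function on $m^2$ bits whose rational degree $m$ is witnessed by polynomials with integer coefficients of size $m^{O(m)}$, this gives $\degc=\widetilde O(m^{3/2})$.
\end{remark}

\subsection{Our contributions}

We prove two separations and one general upper bound. The remaining definitions are in Section~\ref{sec:prelim}.

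\subsubsection{An optimal separation from rational degree and quantum query complexity}

Our main result is a quadratic separation from both relaxations, by a function for which degree certification is a tight lower bound on $\qoc$.

\begin{restatable}[simultaneous quadratic separation]{theorem}{MainTheorem}\label{thm:main}
For every sufficiently large $m$, there is a total Boolean function $F_m$ such that
\begin{enumerate}
\item $\rdeg(F_m)=O(m\log^3m)$ and $\qqc(F_m)=O(m\log^{3/2}m)$;
\item $\degc(F_m)=\Omega(m^2)$;
\item $\dqc(F_m)=O(m^2\log^3m)$.
\end{enumerate}
In particular, $\degc(F_m)$, $\qec^\cert(F_m)$ and $\qoc(F_m)$ are all $\widetilde\Theta(m^2)$.
\end{restatable}

This is optimal up to logarithmic factors. Indeed, the polynomial representing $f$ or $\neg f$ certifies any given input, and Huang's theorem bounds its degree~\cite{Hua19,ABK+21}. Hence every total function satisfies
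\[
\degc(f)\leq\deg(f)=O\bigl(\qqc(f)^2\bigr).
\]

If we only compare with rational degree, a simpler function gives a separation with no logarithmic loss. It has the same number of variables and the same rational degree as $f_m$, and its degree certification complexity is linear in the number of variables.

\begin{restatable}[quadratic separation from rational degree]{theorem}{RdegTheorem}\label{thm:rdeg}
For every sufficiently large $m$, there is a total Boolean function $h_m$ on $m^2$ bits such that
\begin{enumerate}
\item $\rdeg(h_m)=m$;
\item $\degc(h_m)=\Omega(m^2)$.
\end{enumerate}
\end{restatable}

\subsubsection{Exponentially small success probability}

For both functions, $\widetilde O(m)$ queries suffice to accept every $1$-input with positive probability while never accepting a $0$-input~\cite{dW03}. Our lower bounds show that this probability stays extremely small until the number of queries is quadratic.

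\begin{restatable}{theorem}{SmallTheorem}\label{thm:small}
There is a constant $c>0$ such that, for large $m$, each of $F_m$ and $h_m$ has a $1$-input $z$ with the following property. A quantum algorithm that makes at most $cm^2/2$ queries and never accepts a $0$-input accepts $z$ with probability at most $2^{-cm^2}$.
\end{restatable}

\subsubsection{Polynomial relations with rational degree}

Kothari, Kovacs-Deak, Wang and Yang~\cite{KKW+26} proved that $\dqc(f)=O(\rdeg(f)^3\log N)$ for total functions on $N$ bits. We remove the dependence on $N$. Here $\ndeg$ is the nondeterministic degree.

\begin{restatable}{theorem}{UpperTheorem}\label{thm:upper}
Every total Boolean function $f$ satisfies $\dqc(f)=O\bigl(\ndeg(f)\cdot\ndeg(\neg f)^2\bigr)$. In particular, $\degc(f)\leq\dqc(f)=O(\rdeg(f)^3)$.
\end{restatable}

When $\qqc$ is left unconstrained, the best exponent separating $\degc$ from $\rdeg$ therefore lies between $2$ and $3$. We do not determine it. Any exponent above $2$ would refute de Wolf's conjecture that $\dqc(f)=O(\ndeg(f)\,\ndeg(\neg f))$~\cite{dW03}, which is open~\cite{RS26}.

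\subsection{Key ideas of the construction}

Like $f_m$, our functions have the form $\AND_m\circ g$. For Theorem~\ref{thm:main} it is enough to find an inner function with
\[
\ndeg(g)=\widetilde O(1),\qquad \dqc(g)=\widetilde O(m),\qquad \qqc(g)=\widetilde O(\sqrt m),
\]
and with a $1$-input that polynomials of degree $o(m)$ can barely distinguish from the $0$-inputs.

Set aside the condition on $\qqc$ for a moment. Guided by Remark~\ref{rem:barrier}, we choose an affine form $\ell$ whose integer coefficients have $\Theta(m)$ bits, and let $g(w)=1$ iff $\ell(w)\neq0$. The form $\ell$ separates a point where $\ell=1$ from the hyperplane $\ell=0$, but only by an exponentially small fraction of its range. We show that, for a suitable such point, the same is true of every polynomial of degree $o(m)$ that vanishes on the hyperplane. This gives Theorem~\ref{thm:rdeg}.

To help a quantum algorithm test $\ell(w)=0$, we add to the input the transcript of a small circuit for this test, which Grover search can verify. A transcript in a fixed position would destroy the lower bound, since one incorrect gate would certify a $1$-input. We therefore provide about $m$ cells, only one of which matters.

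The main new step is the way this cell is addressed. The input contains a system of parity constraints on an expander graph. The system is unsatisfiable when $\ell(w)=0$, and \emph{the address is written on the violated constraints}. This has three effects.
\begin{itemize}
\item A quantum algorithm finds the address by searching for a violated constraint.
\item A nondeterministic polynomial does not have to check that an address exists, since this follows from the linear equation $\ell(w)=0$.
\item By expansion, a low-degree polynomial that vanishes on the $0$-inputs still vanishes, in a suitable averaged sense, after the violations, the addresses and the cells have been erased. This reduces the lower bound to the one for the hyperplane.
\end{itemize}

\subsection{Related work}

The closest work is~\cite{KLL+26}, from which we take the measure, the question and the outer $\AND$. Iyer et al.~\cite{IJK+25} had used similar compositions to separate rational degree from other measures.

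Quadratic gaps were known for neighbouring pairs of measures. The $\OR$ function separates $\degc$ from $\qqc$, but it has full rational degree. The functions of Ambainis, Iraids and Kokainis~\cite{AIK26} and of Ben-David and Kothari~\cite{BK26} have $\qoc=\widetilde\Theta(\qqc^2)$~\cite{AIK26}. There the lower bound on $\qoc$ comes from a restriction to an $\AND$, and so it applies to rational degree as well. The $\AND$-$\OR$ tree on $m^2$ bits has degree $m^2$, while its rational degree and quantum query complexity are $O(m)$. However, its degree certification complexity is only $m$~\cite{IJK+25,KLL+26}.

Several of our tools adapt known ones. Sherstov~\cite{She13,She21} showed that the residue classes of a suitable integer linear form, modulo an exponentially large number, are almost uncorrelated with low-degree polynomials. Lemma~\ref{lem:form} is an estimate of this kind, for two adjacent level sets of a form that has small circuits. The array of cells comes from the cheat sheet framework of Aaronson, Ben-David and Kothari~\cite{ABK16}. Parity constraints on expanders, known as Tseitin formulas, are a standard source of hardness in proof complexity~\cite{Urq87,Gri01}. Lemma~\ref{lem:product} tensors dual witnesses, as is done in the direct product theorems of~\cite{She12}.

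\section{Preliminaries}\label{sec:prelim}

Polynomials are real and are identified with the functions they define on the Boolean cube, so we may take them to be multilinear. We write $\norm{p}_\infty$ for the maximum of $|p|$ on the cube, and $\norm{p}_2^2$ for the mean of $p^2$ under the uniform distribution. The characters are $\chi_T(x):=(-1)^{\sum_{i\in T}x_i}$. The notation $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hides powers of $\log m$.

\subsection{Query measures}

We use the standard quantum query model~\cite{BBC+01}. For $\qqc$, the answer must be correct with probability at least $2/3$. For $\qoc$, the answer must never be wrong, but may be withheld with probability at most $1/2$. We need three known results.
\begin{itemize}
\item The acceptance probability of a $T$-query algorithm is a polynomial of degree at most $2T$~\cite{BBC+01}.
\item With bounded error, $O(\sqrt n)$ queries find a marked item among $n$ or report that there is none~\cite{Gro96}.
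\item For every $g$, $\qqc(\AND_m\circ g)=O(\sqrt m\,\qqc(g))$~\cite{HMdW03}.
\end{itemize}

\subsection{Polynomial degree measures}

\begin{defi}[nondeterministic and rational degree]
A polynomial is \emph{nondeterministic for $f$} if it is nonzero exactly on $f^{-1}(1)$. The least degree of such a polynomial is $\ndeg(f)$. The \emph{rational degree} $\rdeg(f)$ is the least $d$ such that $f=P/Q$ on the cube, with $P$ and $Q$ of degree at most $d$.
\end{defi}

We have $\rdeg(f)=\max\{\ndeg(f),\ndeg(\neg f)\}$~\cite[Fact~3]{KKW+26}. We also record three elementary facts.

\begin{fact}\label{fact:nor}
A polynomial on $\zone^k$ of degree less than $k$ that vanishes at every nonzero point also vanishes at $0^k$.
\end{fact}
\begin{proof}
It is a scalar multiple of $\prod_i(1-x_i)$, which has degree $k$.
\end{proof}

\begin{fact}\label{fact:parity}
If $T$ is nonempty and $\deg(R)<|T|/2$, then $\E[R^2\mid\chi_T=1]=\E[R^2\mid\chi_T=-1]=\norm{R}_2^2$.
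\end{fact}
\begin{proof}
The degree of $R^2$ is less than $|T|$, so $\E[R^2\chi_T]=0$.
\end{proof}

\begin{fact}\label{fact:and}
If $g$ is a nonconstant total function and $F=\AND_r\circ g$, then
\[
r\leq\ndeg(F)\leq r\cdot\ndeg(g)\qquad\text{and}\qquad\ndeg(\neg F)=\ndeg(\neg g).
\]
\end{fact}
\begin{proof}
Let $P$ and $Q$ be nondeterministic for $g$ and $\neg g$. Then $\prod_iP(x^{(i)})$ is nondeterministic for $F$, and for generic reals $\gamma_i$, the polynomial $\sum_i\gamma_iQ(x^{(i)})$ is nondeterministic for $\neg F$. This gives the upper bounds. Restricting every block to an edge of the cube on which $g$ changes value gives $\AND_r$ up to negated variables, which has nondeterministic degree $r$ by Fact~\ref{fact:nor}. Fixing all blocks but one to a $1$-input of $g$ turns $\neg F$ into $\neg g$.
\end{proof}

\section{Lower bounds on degree certification}\label{sec:tools}

In this section we reduce lower bounds for $\AND_m\circ g$ to an average-case statement about $g$.

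\begin{defi}[close point]
Let $Y\subseteq\zone^N$. A point $z\in\zone^N$ is \emph{$(d,\varepsilon)$-close to $Y$} if every polynomial $p$ of degree at most $d$ that vanishes on $Y$ satisfies $|p(z)|\leq\varepsilon\norm{p}_\infty$.
\end{defi}

If a $1$-input $z$ of $f$ is $(d,\varepsilon)$-close to $f^{-1}(0)$ for some $\varepsilon<1$, then $\degc(f)>d$.

\begin{proposition}\label{prop:criterion}
For all constants $\alpha>0$ and $K\geq1$ there is $c>0$ such that the following holds for large $m$. Let $g$ be a total Boolean function, and let $\mu$ be a distribution on $g^{-1}(1)$ whose support lies in a subcube of dimension at most $Km$. Suppose that
\[
|\E_\mu[p]|\leq2^{-\alpha m}\norm{p}_\infty
\]
for every polynomial $p$ of degree at most $\alpha m$ that vanishes on $g^{-1}(0)$. Then some $1$-input of $\AND_m\circ g$ is $(cm^2,2^{-cm^2})$-close to the set of its $0$-inputs.
\end{proposition}

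The proof has two steps. First we pass from the distribution to a single point.

\begin{lemma}\label{lem:point}
Let $\mu$ be supported in a subcube of dimension $M$. Suppose that $|\E_\mu[p]|\leq\gamma\norm{p}_\infty$ for every $p$ of degree at most $2d$ that vanishes on $Y$. Then some point in the support of $\mu$ is $(d,\sqrt{\gamma B})$-close to $Y$, where $B:=\sum_{j\leq d}\binom Mj$.
\end{lemma}
\begin{proof}
The polynomials of degree at most $d$ span a subspace of $L^2(\mu)$ of dimension $n\leq B$. Let $e_1,\dots,e_n$ be an orthonormal basis of it. Since $\E_\mu[\sum_je_j^2]=n$, some $z$ in the support of $\mu$ has $\sum_je_j(z)^2\leq B$. Let $p$ have degree at most $d$ and vanish on $Y$. Expanding $p$ in this basis and using Cauchy--Schwarz, and then applying the hypothesis to $p^2$, we get
\[
p(z)^2\leq B\,\E_\mu[p^2]\leq\gamma B\norm{p}_\infty^2.\qedhere
\]
\end{proof}

The second step is a direct product theorem. Let $Y^{(r)}$ be the set of $r$-tuples with at least one entry in $Y$.

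\begin{lemma}\label{lem:product}
If $z$ is $(d,\varepsilon)$-close to $Y$ and $\varepsilon\leq1$, then $(z,\dots,z)$ is $\bigl(rd/2,(8\varepsilon)^{r/2}\bigr)$-close to $Y^{(r)}$.
\end{lemma}
\begin{proof}
We use the pairing $\langle\eta,p\rangle:=\sum_x\eta(x)p(x)$ and the norm $\norm{\eta}_1:=\sum_x|\eta(x)|$. Let $V$ be the space of polynomials of degree at most $d$ that vanish on $Y$. By the Hahn--Banach theorem, there is a function $\eta$ with $\norm{\eta}_1\leq\varepsilon$ and $\langle\eta,p\rangle=p(z)$ for all $p\in V$. Let $\delta_z$ be the indicator of $z$ and set $\phi:=\delta_z-\eta$. Then $\norm{\phi}_1\leq2$ and $\phi$ is orthogonal to $V$. The orthogonal complement of an intersection of subspaces is the sum of their complements. Hence $\phi=\phi_0+\psi$, where $\phi_0$ is orthogonal to all polynomials of degree at most $d$, and $\psi$ is supported on $Y$.

Now let $p$ have degree at most $rd/2$ and vanish on $Y^{(r)}$. Since $\delta_z=\phi+\eta$,
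\[
p(z,\dots,z)=\sum_{I\subseteq[r]}\bigl\langle\phi^{\otimes I}\otimes\eta^{\otimes[r]\setminus I},\,p\bigr\rangle.
\]
Consider a term with $|I|\geq r/2$. A tensor product with a factor $\psi$ is supported on $Y^{(r)}$, so we may replace every $\phi$ by $\phi_0$. Each monomial of $p$ has degree at most $d$ in at least one block of $I$, so the term is zero. Each of the other terms has absolute value at most $2^{|I|}\varepsilon^{r-|I|}\norm{p}_\infty\leq(2\varepsilon)^{r/2}\norm{p}_\infty$, and there are at most $2^r$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
For $0<\delta\leq1$ and $M\leq Km$ we have $\sum_{j\leq\delta m}\binom Mj\leq(eK/\delta)^{\delta m}$. Choose a constant $\delta\leq\alpha/2$ for which this is at most $2^{\alpha m/2}$. By Lemma~\ref{lem:point}, some $z\in g^{-1}(1)$ is $(\delta m,2^{-\alpha m/4})$-close to $Y:=g^{-1}(0)$. The set of $0$-inputs of $\AND_m\circ g$ is $Y^{(m)}$. For large $m$ we have $(8\cdot2^{-\alpha m/4})^{m/2}\leq2^{-\alpha m^2/10}$, so Lemma~\ref{lem:product} gives the claim with $c:=\min\{\delta/2,\alpha/10\}$.
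\end{proof}

\section{Separation between \texorpdfstring{$\degc$ and $\rdeg$}{degree certification and rational degree}}\label{sec:rdeg}

From now on $m$ is sufficiently large, and $L:=\lfloor m/2^{16}\rfloor$. Both separations use the following affine form. Its first and third properties are needed only in Section~\ref{sec:main}.

\begin{lemma}\label{lem:form}
There is an affine form $\ell(w)=\sum_{i=1}^ma_iw_i-t$ with integer coefficients such that the sets $H_j:=\{w\in\zone^m:\ell(w)=j\}$ have the following properties.
\begin{enumerate}
\item At least $m/4$ of the $a_i$ are odd.
\item $H_0$ and $H_1$ are nonempty, and every polynomial $P$ of degree at most $L$ that vanishes on $H_0$ satisfies
\[
\bigl|\E_{w\in H_1}[P(w)]\bigr|\leq9m\,2^{-L}\norm{P}_2 .
\]
\item Membership in $H_0$ is decided by a Boolean circuit with $O(m\log^3m)$ gates of fan-in at most two.
\end{enumerate}
\end{lemma}

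\RdegTheorem*
\begin{proof}
Let $g_0(w):=1$ iff $\ell(w)\neq0$, and let $h_m:=\AND_m\circ g_0$.

\paragraph{Rational degree.}
The function $g_0$ is nonconstant and $\ell$ is nondeterministic for it. Also $\ndeg(\neg g_0)\leq m$, because $g_0$ has $m$ variables. By Fact~\ref{fact:and}, $\ndeg(h_m)=m$ and $\ndeg(\neg h_m)\leq m$.

\paragraph{Degree lower bound.}
Let $\mu$ be uniform on $H_1$. Since $\norm{P}_2\leq\norm{P}_\infty$, Lemma~\ref{lem:form} shows that Proposition~\ref{prop:criterion} applies with $\alpha=2^{-18}$ and $K=1$. Hence $\degc(h_m)>cm^2$.
\end{proof}

It remains to prove Lemma~\ref{lem:form}. The coefficients will be the overlapping windows of one binary string $r_1,\dots,r_{m+L-1}$:
\begin{equation}\label{eq:windows}
a_i:=\sum_{j=0}^{L-1}r_{i+j}2^j .
\end{equation}
Let $\dist{\theta}$ denote the distance from the real number $\theta$ to the nearest integer.

\begin{lemma}\label{lem:spread}
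The string $r$ can be chosen so that, for every real $\theta$ with $\dist{\theta}\geq2^{-L}$, at least $m/4$ indices $i$ satisfy $\dist{\theta a_i}\geq1/64$.
\end{lemma}
\begin{proof}
Choose $r$ uniformly at random. Fix $\theta$ with $\dist{\theta}\geq2^{-L}$ and let $\xi_j:=\dist{2^j\theta}$, so that $\xi_{j+1}=\min\{2\xi_j,1-2\xi_j\}$. Some $j\leq L-1$ has $\xi_j\geq1/16$, since otherwise $\xi_{L-1}=2^{L-1}\xi_0\geq1/2$. Let $J$ be the largest such $j$, and set $\beta:=\sum_{J<j<L}\xi_j$. We claim that
\begin{equation}\label{eq:bump}
\xi_J/2-\beta\geq1/32 .
\end{equation}
If $J=L-1$, this holds because $\beta=0$. Otherwise the terms of $\beta$ are below $1/16$ and double at each step, so $\beta<1/8$. Moreover, $\xi_{J+1}<1/16<2\xi_J$ forces $\xi_{J+1}=1-2\xi_J$, so $\xi_J>15/32$. This proves~\eqref{eq:bump}.

Let $\mathcal E_i$ be the event that $\dist{\theta\sum_{j\leq J}r_{i+j}2^j}\geq\xi_J/2$. By~\eqref{eq:bump} and the triangle inequality, $\mathcal E_i$ implies $\dist{\theta a_i}\geq1/32$. Fix the bits $r_k$ with $k<i+J$, which determine $\mathcal E_1,\dots,\mathcal E_{i-1}$. The two values of $r_{i+J}$ give arguments that differ by $2^J\theta$, so $\mathcal E_i$ holds for at least one of them. The number of events that occur therefore stochastically dominates a binomial variable with parameters $m$ and $1/2$. By Hoeffding's inequality, it is less than $m/4$ with probability at most $e^{-m/8}$.

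Take a union bound over the multiples of $2^{-L-6}$ in $[2^{-L},1-2^{-L}]$. As $2^{L+6}e^{-m/8}<1$, there is a string $r$ for which each of these multiples has at least $m/4$ indices with $\dist{\theta a_i}\geq1/32$. Every point of the interval is within $2^{-L-6}$ of such a multiple. Since $0\leq a_i<2^L$, moving to that multiple changes $\theta a_i$ by less than $1/64$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Fix $r$ as in Lemma~\ref{lem:spread} and let $A(w):=\sum_ia_iw_i$. This function takes at most $m2^L$ values on the cube. Choose $t$ so that $t+1$ is a most frequent value. Then, for uniform $w$,
\begin{equation}\label{eq:mode}
\Pr[w\in H_1]\geq\frac1{m2^L}.
\end{equation}
The first property is Lemma~\ref{lem:spread} with $\theta=1/2$.

\paragraph{Adjacent level sets.}
Let $\deg(P)\leq L$, write $e(\theta):=e^{2\pi\mathrm{i}\theta}$, and define
\[
\Phi(s):=\E_w\bigl[P(w)\,\mathbf 1_{A(w)=s}\bigr],\qquad
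\widehat\Phi(\theta):=\sum_{s\in\mathbb Z}\Phi(s)e(\theta s)=\E_w\bigl[P(w)\,e(\theta A(w))\bigr].
\]
For every $\theta$ we have $|\widehat\Phi(\theta)|\leq\norm{P}_2$. Suppose now that $\dist{\theta}\geq2^{-L}$, and let $\sigma_i:=\sin^2(\pi\theta a_i)\geq4\dist{\theta a_i}^2$. By Lemma~\ref{lem:spread}, $\sum_i\sigma_i\geq(m/4)2^{-10}\geq16L$. By independence of the coordinates,
\[
\bigl|\E_w[\chi_T(w)\,e(\theta A(w))]\bigr|^2=\prod_{i\in T}\sigma_i\prod_{i\notin T}(1-\sigma_i).
\]
Expand $P$ in characters, apply Cauchy--Schwarz, and use $1\leq2^{L-|T|}$ for $|T|\leq L$. This gives
\[
|\widehat\Phi(\theta)|^2
\leq\norm{P}_2^2\sum_{|T|\leq L}\prod_{i\in T}\sigma_i\prod_{i\notin T}(1-\sigma_i)
\leq\norm{P}_2^2\,2^L\prod_{i=1}^m\Bigl(1-\frac{\sigma_i}2\Bigr)
\leq\norm{P}_2^2\,2^Le^{-8L}.
\]
In particular, $|\widehat\Phi(\theta)|\leq4^{-L}\norm{P}_2$. We now apply Fourier inversion, with $|1-e(\theta)|\leq2\pi|\theta|$ for $|\theta|<2^{-L}$ and $|1-e(\theta)|\leq2$ elsewhere:
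\[
|\Phi(t+1)-\Phi(t)|\leq\int_{-1/2}^{1/2}|\widehat\Phi(\theta)|\,|1-e(\theta)|\,d\theta\leq(2\pi+2)\,4^{-L}\norm{P}_2 .
\]
If $P$ vanishes on $H_0$, then $\Phi(t)=0$. Dividing by $\Pr[w\in H_1]$ and using~\eqref{eq:mode} gives the inequality in the second property. The constant polynomial $P=1$ violates that inequality for large $m$, so $H_0$ is nonempty.

\paragraph{Circuit size.}
By~\eqref{eq:windows}, $A(w)=\sum_{j<L}2^jc_j$, where $c_j:=\sum_iw_ir_{i+j}$. Let $B:=\lceil\log_2(m+1)\rceil$. In base $2^B$, the product
\[
\Bigl(\sum_iw_i2^{B(m-i)}\Bigr)\Bigl(\sum_kr_k2^{Bk}\Bigr)
\]
involves no carries, and its digit in position $m+j$ is $c_j$. Two $n$-bit integers can be multiplied with $O(n\log n\log\log n)$ gates~\cite{SS71}. Here $n=O(m\log m)$, so all the $c_j$ are computed with $O(m\log^3m)$ gates. For $j$ in a fixed residue class modulo $B$, the numbers $2^jc_j$ occupy disjoint bit positions. Thus $A(w)$ is a sum of $B$ integers of $O(m)$ bits each. Computing it and comparing it with $t$ takes $O(m\log m)$ further gates.
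\end{proof}

\section{A tight lower bound on \texorpdfstring{$\qoc$}{Q0} with an optimal gap}\label{sec:main}

We now modify $g_0$ so that it has a fast bounded-error quantum algorithm.

\subsection{The inner function}

\paragraph{Proofs.}
Fix the circuit of Lemma~\ref{lem:form}, padded to have $S=\Theta(m\log^3m)$ gates. A string $\pi\in\zone^S$, with one bit per gate, is a \emph{proof for $w$} if it passes $S+1$ tests: each gate has the correct value given its inputs, and the output gate has value $1$. Each test reads at most three bits of $(w,\pi)$. A proof for $w$ exists if and only if $\ell(w)=0$. In that case it is unique, and we denote it by $\tau(w)$.

\paragraph{Parity constraints.}
Fix a loopless multigraph $G=([m],E)$ of bounded degree in which every set $U$ of at most $m/2$ vertices has at least $|U|$ edges leaving it. To obtain one, take a bounded-degree expander on $m$ vertices~\cite{HLW06} and repeat each edge a constant number of times. For $y\in\zone^E$ and $w\in\zone^m$, define $\partial y,\,b(w)\in\zone^m$ modulo $2$ by
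\[
(\partial y)_v:=\sum_{e\ni v}y_e,\qquad
b_1(w):=a_1w_1+t+1,\qquad
b_v(w):=a_vw_v\quad(v\geq2).
\]
A vertex $v$ is \emph{violated} if $(\partial y)_v\neq b_v(w)$. This depends on $O(1)$ bits of $(w,y)$. The Hamming weight of $\partial y$ is always even, so
\begin{equation}\label{eq:parity}
\#\{\text{violated vertices}\}\equiv|b(w)|\equiv\ell(w)+1\pmod2 .
\end{equation}

\begin{defi}[the function $g$]\label{def:g}
Let $\kappa:=\lceil\log_2m\rceil$. An input $x=(w,y,\lambda,\pi)$ of $g$ consists of
\begin{itemize}
\item strings $w\in\zone^m$ and $y\in\zone^E$;
\item a \emph{label} $\lambda_v\in\zone^\kappa$ for each vertex $v$;
\item a \emph{cell} $\pi_k\in\zone^S$ for each address $k\in\zone^\kappa$.
\end{itemize}
We set $g(x):=0$ if there is at least one violated vertex, all the violated vertices have the same label $k$, and $\pi_k$ is a proof for $w$. Otherwise $g(x):=1$.
\end{defi}

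\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
We have $\dqc(g)=O(S)$, $\qqc(g)=O(\sqrt S)$ and $\ndeg(g)=O(\log m)$.
\end{lemma}
\begin{proof}
A deterministic algorithm reads the $O(m\log m)$ bits of $w$, $y$ and $\lambda$, and then at most one cell.

The quantum algorithm searches for a violated vertex, and outputs $1$ if it finds none. Otherwise it reads the label $k$ of the vertex it found. It then searches for a pair $(v,j)$ such that $v$ is violated and $\lambda_v$ differs from $k$ in bit $j$. Last, it searches for a test that $(w,\pi_k)$ fails. It outputs $0$ if neither of these two searches finds anything, and $1$ otherwise. Each item can be examined with $O(1)$ queries. With error $1/10$ per search, the total cost is $O(\sqrt m+\kappa+\sqrt{m\kappa}+\sqrt S)=O(\sqrt S)$.

For the nondeterministic degree, let $\nu_v(x)$ be the indicator that $v$ is violated, and consider
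\[
\ell(w)^2+\sum_{u,v}\nu_u\nu_v\,\mathbf 1_{\lambda_u\neq\lambda_v}
+\sum_{v}\sum_{k\in\zone^\kappa}\sum_{j=1}^{S+1}\nu_v\,\mathbf 1_{\lambda_v=k}\,\mathbf 1_{(w,\pi_k)\text{ fails test }j}.
\]
The first term has degree $2$, and each of the others depends on $O(\log m)$ bits. All the terms are nonnegative, and they all vanish if $g(x)=0$. Conversely, suppose that they all vanish. Then $\ell(w)=0$, so by~\eqref{eq:parity} some vertex is violated. The first sum shows that the violated vertices have a common label $k$, and the second shows that $\pi_k$ is a proof for $w$. Hence $g(x)=0$.
\end{proof}

\subsection{Degree lower bound}

The graph $G$ is connected, so the image of $\partial$ is the set of all strings of even weight. Define a distribution $\mu$ on the inputs of $g$ as follows. Choose $w$ uniformly in $H_1$, so that $b(w)$ has even weight by~\eqref{eq:parity}. Choose $y$ uniformly subject to $\partial y=b(w)$. Set all the labels and all the cells to zero. No vertex is violated, so $\mu$ is supported on $g^{-1}(1)$. Its support lies in a subcube of dimension $m+|E|=O(m)$.

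We first show that averaging over $y$ does not increase the degree.

\begin{lemma}\label{lem:average}
For every polynomial $p(w,y,\lambda,\pi)$ there is a polynomial $\bar p(w,\sigma,\lambda,\pi)$, where $\sigma\in\zone^m$, such that $\deg(\bar p)\leq\deg(p)$ and
\[
\bar p(w,\sigma,\lambda,\pi)=\E_y\bigl[p(w,y,\lambda,\pi)\mid\partial y=\sigma\bigr]\qquad\text{whenever $|\sigma|$ is even.}
\]
\end{lemma}
\begin{proof}
Expand $p$ in characters. By linearity, it suffices to treat $p=\chi_T(y)$ with $T\subseteq E$. For $\sigma$ of even weight, the solutions of $\partial y=\sigma$ form a coset of $\ker\partial$ over $\mathbb F_2$. If $T$ is not orthogonal to $\ker\partial$, then $\chi_T$ averages to zero on every coset, and we take $\bar p:=0$. Otherwise $T$ lies in the row space of $\partial$, which means that $T$ is the set of edges leaving some set $U$ of vertices. Replacing $U$ by its complement if necessary, we have $|U|\leq m/2$, and hence $|U|\leq|T|$. Since $\chi_T(y)=\chi_U(\partial y)$, we take $\bar p:=\chi_U(\sigma)$.
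\end{proof}

The polynomial $\bar p$ is also defined when $|\sigma|$ is odd, although it is then not an average of $p$. This is what allows us to erase the violations.

\begin{lemma}\label{lem:lower}
Every polynomial $p$ of degree at most $L$ that vanishes on $g^{-1}(0)$ satisfies
\[
|\E_\mu[p]|\leq9m\,2^{-L}\norm{p}_\infty .
\]
\end{lemma}
\begin{proof}
Let $\bar p$ be as in Lemma~\ref{lem:average}, and define
\[
P(w):=\bar p(w,b(w),0,0)\qquad\text{for all }w\in\zone^m.
\]
Each $b_v(w)$ depends on a single bit of $w$, so $\deg(P)\leq L$. We show in two steps that $P$ vanishes on $H_0$. Fix $w\in H_0$, and note that $b(w)$ has odd weight.

\paragraph{Erasing the violations and the labels.}
Fix an address $k$ and any array of cells $\pi$ with $\pi_k=\tau(w)$. For $u\in\zone^m$, let $\lambda(u)$ give the label $k$ to the vertices $v$ with $u_v=1$, and the zero label to the others. Set
\[
R(u):=\bar p\bigl(w,\ b(w)\oplus u,\ \lambda(u),\ \pi\bigr).
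\]
Each variable of $\bar p$ has been replaced by a constant, by some $u_v$, or by some $1-u_v$. Thus $\deg(R)\leq L<m/2$.

Suppose that $|u|$ is odd. Then $b(w)\oplus u$ has even weight, so $R(u)$ is the average of $p(w,y,\lambda(u),\pi)$ over the $y$ with $\partial y=b(w)\oplus u$. For each such $y$, the violated vertices are exactly those with $u_v=1$. There is at least one, they all have label $k$, and $\pi_k$ is a proof for $w$. So all these inputs are $0$-inputs of $g$, and $R(u)=0$.

By Fact~\ref{fact:parity} with $T=[m]$, it follows that $R$ is identically zero. Taking $u=0^m$, we obtain
\begin{equation}\label{eq:erased}
\bar p(w,b(w),0,\pi)=0\qquad\text{whenever some cell of $\pi$ equals $\tau(w)$.}
\end{equation}

\paragraph{Erasing the cells.}
Introduce a bit $s_k$ for each address $k$. Let $\pi(s)$ be the array whose cell $k$ is $\tau(w)$ if $s_k=1$, and zero otherwise. The polynomial $s\mapsto\bar p(w,b(w),0,\pi(s))$ has $2^\kappa\geq m$ variables and degree at most $L<m$. By~\eqref{eq:erased}, it vanishes at every nonzero $s$. By Fact~\ref{fact:nor} it also vanishes at $s=0$, that is, $P(w)=0$.

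\paragraph{Reduction to the hyperplane.}
If $\ell(w)$ is odd, then $b(w)$ has even weight and $P(w)$ is the average of $p(w,y,0,0)$ over the $y$ with $\partial y=b(w)$. In particular,
\[
\E_{w\in H_1}[P(w)]=\E_\mu[p],\qquad\text{and}\qquad|P(w)|\leq\norm{p}_\infty\ \text{ whenever $\ell(w)$ is odd.}
\]
The condition that $\ell(w)$ is odd fixes the value of $\chi_T(w)$, where $T:=\{i:a_i\text{ is odd}\}$. We have $|T|\geq m/4>2L$, so Fact~\ref{fact:parity} gives $\norm{P}_2\leq\norm{p}_\infty$. Since $P$ vanishes on $H_0$, the claim follows from Lemma~\ref{lem:form}.
\end{proof}

\subsection{The separation}

\MainTheorem*
\begin{proof}
Let $F_m:=\AND_m\circ g$. By Fact~\ref{fact:and} and Lemma~\ref{lem:upper},
\[
\ndeg(F_m)=O(m\log m),\qquad\ndeg(\neg F_m)=\ndeg(\neg g)\leq\dqc(g)=O(m\log^3m),
\]
which bounds the rational degree. Next, $\qqc(F_m)=O(\sqrt m\,\qqc(g))=O(m\log^{3/2}m)$, and $\dqc(F_m)\leq m\,\dqc(g)=O(m^2\log^3m)$.

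By Lemma~\ref{lem:lower}, Proposition~\ref{prop:criterion} applies to $g$ and $\mu$ with $\alpha=2^{-18}$ and a constant $K$ depending only on the degree of $G$. Hence $\degc(F_m)>cm^2$. The last assertion follows from~\eqref{eq:chain}.
\end{proof}

\SmallTheorem*
\begin{proof}
For both functions, Proposition~\ref{prop:criterion} provided a $1$-input $z$ that is $(cm^2,2^{-cm^2})$-close to the $0$-inputs, where we take the smaller of the two constants. The acceptance probability of the algorithm is a polynomial of degree at most $cm^2$ with values in $[0,1]$, and it vanishes on the $0$-inputs.
\end{proof}

\section{Upper bound in terms of rational degree}\label{sec:upper}

We need the following known bound. It is the inequality $\mathsf{fbs}=O(\widetilde{\deg}{}^2)$ between fractional block sensitivity and bounded approximate degree of partial functions~\cite[Theorem~28]{ABK21}, applied to the problem of certifying $x$. We state it in its dual form, as a fractional certificate~\cite{Tal13}.

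\begin{fact}\label{fact:fc}
For every total function $f$ and input $x$, there are weights $u_i\geq0$ with $\sum_iu_i=O(\deg(f^\cert_x)^2)$ such that $\sum_{i:\,x_i\neq x'_i}u_i\geq1$ whenever $f(x')\neq f(x)$.
\end{fact}

As in~\cite{KKW+26}, we use a fractional certificate at a maximum of one nondeterministic polynomial to shrink the monomials of the other. In~\cite{KKW+26}, following~\cite{Aar08}, the queries are sampled from the certificate. We instead subtract the certificate from a budget attached to each variable, in the manner of the local-ratio technique~\cite{BE85}. This avoids counting monomials.

\UpperTheorem*
\begin{proof}
Let $p$ and $q$ be nondeterministic for $f$ and $\neg f$, of least degree. The algorithm keeps the restrictions $f',p',q'$ determined by the answers so far, and a budget $\omega_i\geq0$ for each variable not yet queried. Initially $\omega_i=1$. Define the potential
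\[
\Psi:=\max\Bigl\{\sum_{i\in M}\omega_i\ :\ M\text{ is a monomial of }p'\Bigr\},
\]
with $\Psi:=0$ if $p'=0$. It starts at $\deg(p)$ and is never negative. As the budgets are nonnegative, the maximum is attained at a monomial that is maximal under inclusion.

While $f'$ is nonconstant, the algorithm performs the following round. Choose $x$ maximizing $|q'(x)|$. Then $f'(x)=0$, and $(q'/q'(x))^2$ certifies $x$ for $f'$. Fact~\ref{fact:fc} gives weights $u$ of total at most $\beta=O(\deg(q)^2)$. Let $\varepsilon:=\min\{\omega_i/u_i:u_i>0\}$, replace $\omega$ by $\omega-\varepsilon u$, and query one variable whose budget is now zero.

Let $M$ be a maximal monomial of $p'$ at the start of the round. Fixing the variables outside $M$ as in $x$ does not change the coefficient of $M$. So $p'(x')\neq0$ for some $x'$ that differs from $x$ only inside $M$. Then $f'(x')=1$, and therefore $\sum_{i\in M}u_i\geq1$. It follows that updating the budgets lowers $\Psi$ by at least $\varepsilon$. The query cannot raise $\Psi$, because every monomial of the new restriction is contained in a monomial of the old one.

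The values of $\varepsilon$ thus sum to at most $\deg(p)$, and the total budget removed is at most $\beta\deg(p)$. Every queried variable has lost a full unit of budget. Hence the algorithm makes at most $\beta\deg(p)$ queries.
\end{proof}

As a consequence, Theorem~\ref{thm:rdeg} is optimal up to a constant factor among compositions of $\AND$ with a function of bounded nondeterministic degree. This class contains both $f_m$ and $h_m$.

\begin{corollary}\label{cor:class}
If $F=\AND_r\circ g'$ for a nonconstant total function $g'$, then
\[
\degc(F)\leq\dqc(F)=O\bigl(\rdeg(F)^2\cdot\ndeg(g')^2\bigr).
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:upper} applied to $\neg g'$ gives $\dqc(F)\leq r\,\dqc(g')=O\bigl(r\cdot\ndeg(\neg g')\cdot\ndeg(g')^2\bigr)$. By Fact~\ref{fact:and}, both $r$ and $\ndeg(\neg g')$ are at most $\rdeg(F)$.
\end{proof}

\section{Conclusion and further work}

For total functions, the largest exponent by which degree certification complexity can exceed both rational degree and bounded-error quantum query complexity is $2$. It is attained by a function for which degree certification determines $\qoc$ up to logarithmic factors.

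Three questions remain. First, can the logarithmic factors in Theorem~\ref{thm:main} be removed? They come from the length of an address and from the circuit for $\ell$. Second, is $\degc(f)=O(\rdeg(f)^2)$ for all total $f$? This would follow from de Wolf's conjecture, while it is conjectured in~\cite{KKW+26} that $\dqc$ can be cubic in $\rdeg$. By Corollary~\ref{cor:class}, a larger exponent would need a construction of a different kind from ours. Third, the bound $O(\qqc^2)$ that makes Theorem~\ref{thm:main} optimal concerns polynomials. Does it also hold for $\qec^\cert$, or for $\qoc$?

\begin{thebibliography}{BCdWZ99}

\bibitem[Aar08]{Aar08}
S.~Aaronson. Quantum certificate complexity. \emph{Journal of Computer and System Sciences} 74(3):313--322, 2008.

\bibitem[ABK16]{ABK16}
S.~Aaronson, S.~Ben-David and R.~Kothari. Separations in query complexity using cheat sheets. \emph{STOC}, 2016.

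\bibitem[ABK+21]{ABK+21}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao and A.~Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. \emph{STOC}, 2021.

\bibitem[ABK21]{ABK21}
A.~Anshu, S.~Ben-David and S.~Kundu. On query-to-communication lifting for adversary bounds. \emph{CCC}, 2021.

\bibitem[AIK26]{AIK26}
A.~Ambainis, J.~Iraids and M.~Kokainis. Near-optimal separations of certificate complexity from randomized and quantum query complexity. arXiv:2609.11664, 2026.

\bibitem[BBC+01]{BBC+01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de Wolf. Quantum lower bounds by polynomials. \emph{Journal of the ACM} 48(4):778--797, 2001.

\bibitem[BCdWZ99]{BCdWZ99}
H.~Buhrman, R.~Cleve, R.~de Wolf and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. \emph{FOCS}, 1999.

\bibitem[BE85]{BE85}
R.~Bar-Yehuda and S.~Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Annals of Discrete Mathematics} 25, 1985.

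\bibitem[BK26]{BK26}
S.~Ben-David and R.~Kothari. Randomized query complexity can beat certificate complexity. arXiv:2609.15063, 2026.

\bibitem[dW03]{dW03}
R.~de Wolf. Nondeterministic quantum query and communication complexities. \emph{SIAM Journal on Computing} 32(3):681--699, 2003.

\bibitem[Gri01]{Gri01}
D.~Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theoretical Computer Science} 259:613--622, 2001.

\bibitem[Gro96]{Gro96}
L.~K. Grover. A fast quantum mechanical algorithm for database search. \emph{STOC}, 1996.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS} 43(4):439--561, 2006.

\bibitem[HMdW03]{HMdW03}
P.~H{\o}yer, M.~Mosca and R.~de Wolf. Quantum search on bounded-error inputs. \emph{ICALP}, 2003.

\bibitem[Hua19]{Hua19}
H.~Huang. Induced subgraphs of hypercubes and a proof of the sensitivity conjecture. \emph{Annals of Mathematics} 190(3):949--955, 2019.

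\bibitem[IJK+25]{IJK+25}
V.~Iyer, S.~Jain, R.~Kothari, M.~Kovacs-Deak, V.~M. Kumar, L.~Schaeffer, D.~Wang and M.~Whitmeyer. On the rational degree of Boolean functions and applications. arXiv:2310.08004.

\bibitem[KKW+26]{KKW+26}
R.~Kothari, M.~Kovacs-Deak, D.~Wang and R.~Z. Yang. Rational degree is polynomially related to degree. arXiv:2601.08727, 2026.

\bibitem[KLL+26]{KLL+26}
C.~Kayal, S.~Laplante, \'E.~Larroque, K.~Pr\=usis and J.~Vihrovs. Certification complexity of Boolean functions. arXiv:2609.26757, 2026.

\bibitem[MdW15]{MdW15}
U.~Mahadev and R.~de Wolf. Rational approximations and quantum algorithms with postselection. \emph{Quantum Information \& Computation} 15(3--4):295--307, 2015.

\bibitem[RS26]{RS26}
S.~Rajagopalan and N.~Saurabh. On non-deterministic representation of Boolean functions. arXiv:2611.11966, 2026.

\bibitem[She12]{She12}
A.~A. Sherstov. Strong direct product theorems for quantum communication and query complexity. \emph{SIAM Journal on Computing} 41(5):1122--1165, 2012.

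\bibitem[She13]{She13}
A.~A. Sherstov. Optimal bounds for sign-representing the intersection of two halfspaces by polynomials. \emph{Combinatorica} 33, 2013. arXiv:0910.4224.

\bibitem[She21]{She21}
A.~A. Sherstov. The hardest halfspace. \emph{Computational Complexity} 30, 2021. arXiv:1902.01765.

\bibitem[SS71]{SS71}
A.~Sch\"onhage and V.~Strassen. Schnelle Multiplikation gro{\ss}er Zahlen. \emph{Computing} 7:281--292, 1971.

\bibitem[Tal13]{Tal13}
A.~Tal. Properties and applications of Boolean function composition. \emph{ITCS}, 2013.

\bibitem[Urq87]{Urq87}
A.~Urquhart. Hard examples for resolution. \emph{Journal of the ACM} 34(1):209--219, 1987.

\end{thebibliography}

\end{document}
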